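\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\colspan}{colspan}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\PG}{PG}

\title{Explicit Rank Extractors and Subspace Designs\\ via Dimension Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo, Raj, Shangguan, and Zhang on explicit lossless rank extractors over small fields. For every non-prime prime power $q\ge\poly(r)$ and infinitely many $k$, the theorem provides $r\times k$ matrices over $\F_q$ whose total rank loss on any $r$-dimensional subspace is $O(r(k-r))$, and is at most $q^{-1/4}$ times the number of matrices.

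The two earlier arguments, one of which needs $q$ to be a square, show that a determinant over a function field is nonzero and then count its zeros with multiplicity. Our proof uses no determinants, no multiplicities, and no places of large degree. It consists of a root count for polynomials over $\F_q$ and a dimension count for one injective linear map. The theorem is recovered in full, along with its consequences for subspace designs and strong blocking sets.
\end{abstract}

\section{Introduction}

A random linear map from $\F_q^k$ to $\F_q^r$ is likely to be injective on a fixed $r$-dimensional subspace, provided $q$ is not too small. Many derandomization problems call for a short, explicit list of maps with the same behavior. Such lists are hardest to find when $q$ is not allowed to grow with $k$. This paper gives a simple construction and analysis in that regime.

\paragraph{Lossless rank extractors.}
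We use the following notion, in the strong form due to Forbes and Guruswami~\cite{FG15}.

\begin{definition}[Strong lossless rank extractors]
A list $E_1,\dots,E_n\in\F_q^{r\times k}$ is a \emph{$(k,r,L)$ strong lossless rank extractor} of size $n$ if
\[
\sum_{i=1}^n\bigl(r-\rank(E_iM)\bigr)\le L
\qquad\text{for all } M\in\F_q^{k\times r}\text{ of rank } r.
\]
It is \emph{explicit} if a deterministic algorithm outputs it in time $\poly(k,n,q)$.
\end{definition}

Rank extractors originate in work of Gabizon and Raz~\cite{GR08}. Forbes and Shpilka~\cite{FS12} reduced the number of matrices that lose rank from $O(r^2k)$ to $O(rk)$, and Forbes, Saptharishi, and Shpilka~\cite{FSS14} sharpened this to $r(k-r)$. These constructions attach one matrix to each field element, so their fields grow with $k$.

Guo, Raj, Shangguan, and Zhang~\cite{GRSZ26} attached the matrices to the rational places of a function field, and obtained $L=O(r(k-r))$ for every non-prime $q\ge\poly(r)$. Cohen, Doron, and Goldgraber~\cite{CDG26} then gave a second construction, based on Parvaresh--Vardy codes. For square $q$ and infinitely many $k$, it has $L=6rk$ and $n\ge(\sqrt q-1)k$. They also treat arbitrary finite fields, with bounds that carry an extra factor polynomial in $q$.

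\paragraph{Subspace designs and blocking sets.}
Subspaces $V_1,\dots,V_n\subseteq\F_q^k$ form a \emph{$(d,A)$ strong subspace design} if $\sum_i\dim(V_i\cap W)\le A$ whenever $\dim W=d$. Subspace designs were defined by Guruswami and Xing~\cite{GX13}. They were constructed over large fields by Guruswami and Kopparty~\cite{GK16}, and over small fields, with a logarithmic loss, by Guruswami, Xing, and Yuan~\cite{GXY18}.

A set $B\subseteq\PG(k-1,q)$ is a \emph{strong $s$-blocking set} if each subspace of codimension $s$ is spanned by the points of $B$ that it contains. Rank extractors yield both objects by known reductions~\cite{FG15,FZ16}. In~\cite{GRSZ26}, this route improved the blocking sets of Bishnoi and Tomon~\cite{BT26}.

\subsection{Main Results}

We reprove the main theorem of Guo, Raj, Shangguan, and Zhang \cite[Theorems~1.3 and~4.5]{GRSZ26}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
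Let $r\ge1$, and let $q\ge(20r)^{12}$ be a prime power that is not prime. For infinitely many $k$, there is an explicit $(k,r,L)$ strong lossless rank extractor over $\F_q$ with $L=O(r(k-r))$ and size at least $q^{1/4}L$. For every $k>r$, the same holds with $L=O(r(k-r)q)$.
\end{theorem}

Theorem~\ref{thm:informal} comes from a bound that holds for any function field of genus $g$ over $\F_q$ with $q>r$, namely $L=2r(k+2g)$ (Theorem~\ref{thm:general}). The genus enters as $O(rg)$, compared with $O(r^2g)$ in \cite[Theorem~4.3]{GRSZ26}. Section~\ref{sec:applications} derives the resulting subspace designs and the strong $s$-blocking sets of size $O(s(k-s)q^s)$. Table~\ref{tab:compare} compares the three proofs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
\hline
Reference & Field size & Nonsingularity & Total rank loss\\
\hline\hline
\cite{GRSZ26} & non-prime & Cauchy--Binet, Vandermonde minors, & zeros of a determinant,\\
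 & & optimality of a greedy basis & with multiplicity\\
\hline
\cite{CDG26} & square & Moore determinant at a specially & zeros of a determinant,\\
 & & constructed place of degree $\Theta(k)$ & with multiplicity\\
\hline
This paper & non-prime & counting roots in $\F_q$ & counting dimensions\\
\hline
\end{tabular}
\caption{Proofs of the bound $L=O(rk)$ for $q\ge\poly(r)$.}
\label{tab:compare}
\end{table}

\subsection{Technical Overview}

All three constructions evaluate one $r\times k$ matrix $E$ of functions at $n$ rational places. The earlier analyses study $\det(EM)$. In~\cite{GRSZ26}, it is expanded over all maximal minors of $E$, the pole order of each minor is computed, and a lemma on greedy bases isolates one term. In~\cite{CDG26}, the rows of $E$ are lifts of Frobenius powers modulo a place of large degree, so the determinant reduces to a Moore determinant. That step is short, but the place must be found deterministically, which is done by a separate argument for the Garcia--Stichtenoth tower. Both proofs finish by comparing the rank loss at each place with the order of vanishing of the determinant.

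We study instead the row vector $cE$, where $c\ne0$ is an arbitrary vector of $r$ functions.

\paragraph{Counting roots.}
Call the pole order of a function at one fixed place its degree. Barring cancellation of leading terms, the $k$ entries of $cE$ will have increasing degrees. The columns are divided into blocks, and a cancellation in block $b$ is a nonzero root of a polynomial $p_b\in\F_q[Y]$. The exponents of $p_0,p_1,\dots$ occupy successive subintervals of $[0,r-1]$, so at most $r-1$ cancellations occur in all. Hence $cE$ cannot annihilate an $r$-dimensional subspace of $\F_q^k$.

\paragraph{Counting dimensions.}
If the entries of $c$ have degree at most $n-O(k+g)$, then $cEM$ has degree less than $n$. Its $n$ values therefore determine $c$. The value at $P$ lies in a space of dimension $\rank(E(P)M)$. So these ranks add up to at least the dimension of the space of such $c$, which is $rn-O(r(k+g))$.

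\paragraph{Origins of the ideas.}
The block pattern of the leading terms of $E$ is due to~\cite{GRSZ26}, where it combines the matrices of~\cite{GR08,FS12}. In genus zero, our matrix is theirs with shorter blocks. In higher genus, we use a single basis function where they use a product of up to $r$ functions. Linear relations with low-degree coefficients $c$ are the tool of linear-algebraic list decoding~\cite{Vad12,GW13}. For a single block, our root count is essentially the one used by Guruswami and Wang~\cite{GW13} for folded Reed--Solomon codes. Passing from block to block is the classical Newton polygon argument, as applied to Mahler equations in~\cite{CDDM18}, for example. Our contribution is to show that these two counts can replace the entire determinant analysis.

\section{Preliminaries and Notation}

Rows and columns are indexed from $0$. We write $\rowspan(A)$ and $\colspan(A)$ for the row and column spaces of a matrix $A$. Dimensions and linear independence are always over $\F_q$.

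\subsection{Preliminaries on Function Fields}\label{sec:ff}

Let $F$ be a function field in one variable with full constant field $\F_q$ and genus $g$. Fix a rational place $P_\infty$ and a set $S$ of $n$ other rational places. Let $R\subseteq F$ be the ring of functions with no pole outside $P_\infty$. Each $P\in S$ gives an evaluation homomorphism $R\to\F_q$, written $f\mapsto f(P)$.

\paragraph{Degrees and leading coefficients.}
Fix $t\in F$ with a simple zero at $P_\infty$. For $f\ne0$, put
\[
\deg f=-v_{P_\infty}(f),\qquad \lc(f)=(t^{\deg f}f)(P_\infty)\in\F_q^\times,
\]
and put $\deg 0=-\infty$. Thus $f$ is $\lc(f)\,t^{-\deg f}$ plus a function of smaller degree, and the usual rules for polynomials apply. In a product, degrees add and leading coefficients multiply. The degree of a sum is the largest degree of a summand, unless the leading coefficients of the summands of that degree add up to zero. In particular, nonzero functions of distinct degrees are linearly independent.

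We write $R_{\le d}=\{f\in R:\deg f\le d\}$; this is the Riemann--Roch space $\mathcal L(dP_\infty)$. Two textbook facts are needed.

\begin{fact}[{\cite[Theorem~1.4.11 and Proposition~1.6.6]{Sti09}}]\label{fact:basic}
\leavevmode
\begin{enumerate}
\item A nonzero $f\in R$ vanishes at no more than $\deg f$ places of $S$.
\item The ring $R$ contains a function of degree $d$ for every integer $d\ge2g$.
\end{enumerate}
\end{fact}

\subsection{Explicit Function Field Towers}

We use the same two towers as~\cite{GRSZ26}. One crude estimate covers both.

\begin{lemma}[\cite{GS96,BBGS15}]\label{lem:tower}
For every non-prime prime power $q$, there are function fields $\F_q(x)=F_1\subset F_2\subset\cdots$ with full constant field $\F_q$ whose degrees $D_e=[F_e:F_1]$, genera $g_e$, and numbers of rational places $N_e$ satisfy
\[
D_e<D_{e+1}\le qD_e,\qquad g_e\le 2q^{2/3}D_e,\qquad N_e\ge \tfrac12qD_e+1 .
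\]
\end{lemma}

\begin{proof}
For $q=\ell^2$, the Garcia--Stichtenoth tower~\cite{GS96} has $D_e=\ell^{e-1}$, $g_e\le\ell D_e$, and $N_e\ge(q-\ell)D_e+1$. For $q=p^{2m+1}$ with $m\ge1$, the Bassa--Beelen--Garcia--Stichtenoth tower \cite[Section~3]{BBGS15} has $1<D_{e+1}/D_e\le p^{2m}$, $N_e\ge(q-1)D_e$, and
\[
g_e-1\le\frac{D_e}{2}\left(\frac{q-1}{p^m-1}+\frac{q-1}{p^{m+1}-1}\right).
\]
The right side is at most $\frac32q^{2/3}D_e$, because $p^m\ge q^{1/3}$. As $q\ge4$, the stated bounds follow in both cases.
\end{proof}

For explicitness, we quote the standard fact that the one-point algebraic geometry codes of these towers can be constructed efficiently. The proof in~\cite{GRSZ26} rests on the same fact.

\begin{fact}[see \cite{Hes02,SAKSD01}]\label{fact:algorithm}
In $F_e$, one can choose $P_\infty$ and a set $S$ of $\lceil qD_e/2\rceil$ other rational places so that the values on $S$ of a basis of $R_{\le d}$ are computable in deterministic time $\poly(q,D_e,d)$.
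\end{fact}

\section{Lossless Rank Extractors via Dimension Counting}

\paragraph{Construction.}
Keep the notation of Section~\ref{sec:ff}, and let $1\le r\le k$ and $q>r$. Choose distinct $\beta_0,\dots,\beta_{r-1}\in\F_q^\times$. By Fact~\ref{fact:basic}(2), we can choose $f_0,f_1,\ldots\in R$ with
\[
\deg f_d=2g+d,\qquad \lc(f_d)=1.
\]
Write each column index $0\le j<k$ as $j=rb+a$ with $0\le a<r$, and call $b$ the \emph{block} of $j$. Define $E\in R^{r\times k}$ by
\[
E_{ij}=\beta_a^{\,i}\,f_{j+ib}\qquad(0\le i<r,\ \ 0\le j<k).
\]
Thus row $i$ runs through $f_0,f_1,\dots$ and skips $i$ functions after each block. For $r=3$,
\[
E=\left(\begin{array}{ccc|ccc|cc}
f_0&f_1&f_2&f_3&f_4&f_5&f_6&\cdots\\
\beta_0f_0&\beta_1f_1&\beta_2f_2&\beta_0f_4&\beta_1f_5&\beta_2f_6&\beta_0f_8&\cdots\\
\beta_0^2f_0&\beta_1^2f_1&\beta_2^2f_2&\beta_0^2f_5&\beta_1^2f_6&\beta_2^2f_7&\beta_0^2f_{10}&\cdots
\end{array}\right).
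\]
Since $ib\le j<k$, every entry of $E$ has degree less than $2g+2k$. The extractor consists of the $n$ matrices $E(P)\in\F_q^{r\times k}$ for $P\in S$.

\paragraph{Analysis.}
We first count roots.

\begin{lemma}\label{lem:roots}
If $c=(c_0,\dots,c_{r-1})\in R^r$ is nonzero and $M\in\F_q^{k\times r}$ has rank $r$, then $cEM\ne0$.
\end{lemma}

\begin{proof}
For $b\ge0$, let $\mu_b=\max_i(\deg c_i+ib)$, let $I_b$ be the set of indices attaining the maximum, and let
\[
p_b(Y)=\sum_{i\in I_b}\lc(c_i)\,Y^i\in\F_q[Y].
\]
Call the column $j=rb+a$ \emph{bad} if $p_b(\beta_a)=0$. If $j$ is not bad, then the entry
\[
(cE)_j=\sum_{i=0}^{r-1}\beta_a^{\,i}\,c_i\,f_{j+ib}
\]
has degree exactly $2g+j+\mu_b$, with leading coefficient $p_b(\beta_a)$. Since $\mu_0\le\mu_1\le\cdots$, these degrees are distinct. So the entries of $cE$ outside the bad columns are linearly independent.

The polynomial $p_b$ has at most $\max I_b-\min I_b$ nonzero roots, which bounds the number of bad columns in block $b$. Moreover, if $v=\max I_b$ and $i<v$, then
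\[
\deg c_i+i(b+1)\le\mu_b+i<\mu_b+v=\deg c_v+v(b+1),
\]
so $i\notin I_{b+1}$. Therefore
\[
0\le\min I_0\le\max I_0\le\min I_1\le\max I_1\le\cdots\le r-1,
\]
and there are at most $r-1$ bad columns in total.

The linear map $\F_q^k\to R$ given by $w\mapsto cEw$ thus has rank at least $k-r+1$. Its kernel is too small to contain the $r$ independent columns of $M$.
\end{proof}

We now count dimensions.

\begin{theorem}\label{thm:general}
For every $M\in\F_q^{k\times r}$ of rank $r$,
\[
\sum_{P\in S}\bigl(r-\rank(E(P)M)\bigr)\le 2r(k+2g).
\]
\end{theorem}

\begin{proof}
Let $u=n-2k-4g$. The claim says that $\sum_{P}\rank(E(P)M)\ge ru$, so we may assume $u>0$. Let $U$ be the span of $f_0,\dots,f_{u-1}$, and consider the linear map
\[
U^r\longrightarrow\bigoplus_{P\in S}\rowspan(E(P)M),\qquad
c\longmapsto\bigl(c(P)E(P)M\bigr)_{P\in S}.
\]
If $c\ne0$, then $cEM$ has a nonzero entry by Lemma~\ref{lem:roots}. This entry has degree less than $(2g+u)+(2g+2k)=n$, so by Fact~\ref{fact:basic}(1) it does not vanish on all of $S$. Hence the map is injective. Its domain has dimension $ru$, and its target has dimension $\sum_P\rank(E(P)M)$.
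\end{proof}

\begin{remark}[Computing the matrices]\label{rem:compute}
When $n>2k+4g$, the matrices $E(P)$ are obtained from the output of Fact~\ref{fact:algorithm} by linear algebra, since a function of degree less than $n$ is determined by its values on $S$. Pick any $f_d\in R_{\le2g+d}\setminus R_{\le2g+d-1}$ for $0\le d<2k$. For $d=1,\dots,2k-2$ in turn, rescale $f_{d+1}$ so that $f_0f_{d+1}-f_1f_d\in R_{\le4g+d}$. With $t=f_0/f_1$, all the $f_d$ now have the same leading coefficient. This gives $E$ up to one nonzero scalar, which affects no rank.
\end{remark}

\paragraph{Instantiating the function field and parameters.}
It remains to choose a level of the tower. Since $(20r)^{12}\le(2r)^{52}$, the following statement contains \cite[Theorem~4.5]{GRSZ26}.

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
Let $1\le r<k$, and let $q\ge(20r)^{12}$ be a non-prime prime power. There is an explicit $(k,r,L)$ strong lossless rank extractor over $\F_q$, made up of $n\le q^{4/3}k$ matrices of rank $r$, with
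\[
L\le20\,r(k-r)\,q\qquad\text{and}\qquad L/n\le q^{-1/4}.
\]
For fixed $r$ and $q$, infinitely many $k$ satisfy the stronger bound $L\le40\,r(k-r)$.
\end{theorem}

\begin{proof}
In the tower of Lemma~\ref{lem:tower}, take the first level $e$ at which $K:=q^{2/3}D_e\ge k$. Then $K\le qk$. The field $F_e$ has genus $g\le2K$, and the set $S$ of Fact~\ref{fact:algorithm} has size $n=\lceil q^{1/3}K/2\rceil\le q^{4/3}k$. Theorem~\ref{thm:general} gives an extractor with
\[
L=2r(k+2g)\le10rK,\qquad L/n\le20r\,q^{-1/3}\le q^{-1/4}.
\]
In particular $n>2k+4g$, so it is explicit by Remark~\ref{rem:compute}. If some $E(P)$ has rank less than $r$, replace it by an $r\times k$ matrix of rank $r$ whose row space contains $\rowspan(E(P))$. This cannot decrease $\rank(E(P)M)$ for any $M$.

If $k\ge2r$, then $L\le10rqk\le20r(k-r)q$. If $k<2r$, then $e=1$ and $g=0$, so $L=2rk<4r^2\le r(k-r)q$. Finally, each of the infinitely many values $k=\lfloor q^{2/3}D_{e'}\rfloor$, $e'\ge1$, has $k\ge2r$ and $K\le2k$. For these, $L\le20rk\le40r(k-r)$.
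\end{proof}

\section{Subspace Designs and Strong $s$-Blocking Sets}\label{sec:applications}

For completeness, we include the two known reductions. The first is from~\cite{FG15}; see also \cite[Lemma~2.3]{GRSZ26}.

\begin{corollary}\label{cor:design}
The kernels of the matrices in Theorem~\ref{thm:main} form an explicit $(r,L)$ strong subspace design with members of dimension $k-r$. Their row spaces form an explicit $(k-r,L)$ strong subspace design with members of dimension $r$. Each design has at least $q^{1/4}L$ members.
\end{corollary}

\begin{proof}
Let $A\in\F_q^{r\times k}$ and $M\in\F_q^{k\times r}$ have rank $r$, and let $W=\colspan(M)$. The map $y\mapsto My$ identifies the right kernel of $AM$ with $\ker(A)\cap W$. The map $z\mapsto zA$ identifies its left kernel with $\rowspan(A)\cap W^\perp$. Both intersections therefore have dimension $r-\rank(AM)$. Now sum over the matrices $A$ of the extractor. Every subspace of dimension $r$ arises as $W$, and every subspace of dimension $k-r$ as $W^\perp$.
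\end{proof}

The second reduction is due to Fancsali and Sziklai~\cite{FZ16}.

\begin{corollary}
Let $s\ge1$ and $k>s+1$, and let $q\ge(20(s+1))^{12}$ be a non-prime prime power. Then $\PG(k-1,q)$ contains an explicit strong $s$-blocking set of size $O(s(k-s)q^{s+1})$. For fixed $s$ and $q$, the size is $O(s(k-s)q^s)$ for infinitely many $k$. The implied constants are absolute.
\end{corollary}

\begin{proof}
Put $r=s+1$. Choose $L+1$ of the row spaces in Corollary~\ref{cor:design}, and let $B$ be the set of projective points lying in at least one of them. Then $|B|\le2(L+1)q^s$, which gives both size bounds.

Let $\Sigma\subseteq\F_q^k$ have codimension $s$, and let $H$ be a hyperplane of $\Sigma$. Since $\dim H=k-r$, some chosen row space $V$ has $V\cap H=\{0\}$. But $V\cap\Sigma\ne\{0\}$, because $\dim V+\dim\Sigma=k+1$. So no hyperplane of $\Sigma$ contains all the points of $B$ in $\Sigma$, and these points span $\Sigma$.
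\end{proof}

\section{Concluding Remarks and Open Problems}

Our argument leaves three questions open.

\begin{enumerate}
\item The extra factor of $q$ for general $k$ comes from the gaps between levels of the tower. Can it be removed by using a denser explicit family of function fields?

\item Over prime fields, we do not know function fields with the parameters of Lemma~\ref{lem:tower}. The field reductions of~\cite{GRSZ26,CDG26}, which we have not revisited, handle this case at a cost in $L$. Does Theorem~\ref{thm:informal} hold for prime $q\ge\poly(r)$?

\item For matrices with $h>r$ rows, \cite{GRSZ26} ask for total rank loss $O(rk/(h-r+1))$ over fields of size independent of $k$. Can the dimension count of Theorem~\ref{thm:general} be made to gain from the extra rows?
\end{enumerate}

\end{document}
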